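\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title[The grasshopper problem in prime fields and abelian groups]{Reachable Sets and the Grasshopper Problem in Prime Fields and Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\'os proved that any $n$ distinct non-zero integers can be ordered so that their proper partial sums avoid a given set of $\lfloor(n+1)/2\rfloor$ points. He left the problem open for finite fields and abelian groups. We prove that his theorem holds, with the same sharp bound and for every $n$, modulo every sufficiently large prime.

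We then show that the threshold is different in general abelian groups. Any $(1/3-o(1))n$ points can be avoided, whereas $\lceil(n+2)/3\rceil$ points can block every ordering. The proofs use Kneser's theorem and a coupling with a random ordering. Nearly symmetric subsets of prime fields are treated by a separate deterministic construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ and $M$ be finite subsets of an abelian group $G$. An ordering $a_1,\ldots,a_n$ of $S$ \emph{avoids} $M$ if none of the sums
\[
a_1,\quad a_1+a_2,\quad\ldots,\quad a_1+\cdots+a_{n-1}
\]
belongs to $M$. The elements of $S$ are the \emph{jumps} of a grasshopper starting at $0$, and those of $M$ are \emph{mines}. The first and last positions do not depend on the ordering and are exempt.

Problem~6 of the 2009 International Mathematical Olympiad states that $n$ distinct positive integers can be ordered to avoid any $n-1$ mines. K\'os found the sharp bound when jumps of both signs are allowed.

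\begin{theorem}[Signed jumps, K\'os \cite{Kos}]\label{thm:kos}
If $S,M\subseteq\Z$ are finite and $2|M|\leq|S\cup\{0\}|$, then some ordering of $S$ avoids $M$.
\end{theorem}

Feh\'er and Nagy \cite{FN} extended this to sets of integer mines that vary from jump to jump. K\'os reduces to $2k$ jumps and $k$ mines by adding or deleting the jump $0$. He then proves the polynomial identity
\begin{equation}\label{eq:kos}
\sum_{\pi}\operatorname{sgn}(\pi)\prod_{i=1}^{2k-1}\prod_{z\in M}
(a_{\pi(1)}+\cdots+a_{\pi(i)}-z)=\pm c_k\prod_{i<j}(a_j-a_i),
\end{equation}
where $c_k$ is a positive integer depending only on $k$. The argument therefore works in $\Z_p$ when $p\nmid c_k$. However, the $c_k$ have very large prime factors; for instance, $1\,002\,820\,739$ divides $c_6$. For this reason K\'os left the cases of finite fields and commutative groups open \cite[Section~3.1]{Kos}. We are not aware of a later solution.

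Our main result settles the problem for all but finitely many prime fields.

\begin{theorem}[Prime fields]\label{thm:prime}
There exists $p_0$ such that, for every prime $p\geq p_0$ and all $S,M\subseteq\Z_p$ with $2|M|\leq|S\cup\{0\}|$, some ordering of $S$ avoids $M$.
\end{theorem}

For arbitrary abelian groups we determine the threshold asymptotically.

\begin{theorem}[Abelian groups]\label{thm:abelian}
For every $\gamma>0$ there exists $n_0$ with the following property. If $S,M$ are finite subsets of an abelian group, $|S|\geq n_0$ and $|M|\leq(1/3-\gamma)|S|$, then some ordering of $S$ avoids $M$.
\end{theorem}

\begin{example}[Sharpness]\label{ex:sharp}
The first construction is from \cite{Kos}. Let $2\leq n<p$ and $m=\lfloor(n+1)/2\rfloor$. Take $S=[m+1-n,m+1]\setminus\{0\}$ and $M=[1,m+1]$. Over the integers, the first positive partial sum lies in $M$, and the total sum exceeds $m+1$. Thus Theorem~\ref{thm:prime} does not allow one more mine.

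Next let $n\geq2$ and $k=\lceil(n+2)/3\rceil$. Let $G$ have order $3k$, and let $G_0,G_1,G_{-1}$ be the fibres of a homomorphism onto $\Z_3$. Take $M=G_1$, and let $S$ be an $n$-set containing $G_1$ and at most $k-2$ elements of $G_{-1}$. While the grasshopper avoids $M$, its jumps from $G_{-1}$ and $G_1$ must alternate, beginning with $G_{-1}$. Even with the last jump exempt, it uses at most $k-1$ elements of $G_1$. Hence the constant $1/3$ is optimal, already for cyclic groups and for finite fields of characteristic~$3$.
\end{example}

The problem is related to Graham's rearrangement conjecture, which asks for distinct partial sums. Pham and Sauermann \cite{PS} completed the proof of that conjecture for large primes by locally repairing a random ordering; see \cite{CDFL,KuW,NTV} for other abelian groups. In the present problem the defects need not be sparse, since half of the partial sums of a random ordering can be mines.

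\subsection{Intermediate results for the main theorems}

We work with sequences of triples $(G,S,M)$ in which $n=|S|\to\infty$, and put $m=|M|$. Write $A\approx B$ if $|A\triangle B|=o(n)$. A \emph{prime sequence} has $G=\Z_p$, $0\notin S$ and $m=\lfloor(n+1)/2\rfloor$; in particular, $p>2m$. It is \emph{full} if $p=(1+o(1))n$. It is \emph{interval-like} if, after multiplying $S$ and $M$ by a common non-zero residue, $S\approx[-m,m]$ and $M\approx I$ for an interval $I$.

The probabilistic argument applies under either of the following hypotheses, with $\gamma>0$ fixed.
\begin{itemize}
\item[(P)] The sequence is prime, $p\geq(1+\gamma)n$, and no subsequence is interval-like.
\item[(A)] The groups are arbitrary abelian groups, and $m\leq(1/3-\gamma)n$.
\end{itemize}
Write $\Sigma T$ for the sum of a set $T\subseteq S$. Call $T$ \emph{good} if $\Sigma T\notin M$, and \emph{reachable} if it is good and has an ordering avoiding $M$.

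\begin{theorem}[Almost all good sets are reachable]\label{thm:reach}
Assume \textup{(P)} or \textup{(A)}. Choose an integer $j\in[2n/5,3n/5]$ uniformly, and then a uniform $j$-subset $T$ of $S$. The probability that $T$ is good but not reachable is $o(1)$.
\end{theorem}

Applying this from both ends of the walk gives an ordering of all of $S$. The remaining prime sequences are covered by the following result.

\begin{theorem}[Nearly symmetric sets]\label{thm:structured}
If a prime sequence is full or interval-like, then, for large $n$, some ordering of $S$ avoids $M$.
\end{theorem}

\subsection{Organization of the paper}

Section~2 states the sumset results that we use. Section~3 shows that reachability rarely changes when a random jump is added. Section~4 constructs a mine-avoiding walk that stays close to a random ordering, and proves Theorems~\ref{thm:reach} and~\ref{thm:abelian}. Section~5 proves Theorems~\ref{thm:structured} and~\ref{thm:prime}. The drift lemma used in Section~4 is proved in Section~6, and Section~7 lists what remains open.

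\section{Preliminaries}

All objects may depend on $n$, except constants described as fixed. We pass to subsequences freely. An $o(\cdot)$ estimate proved for every sequence of choices is uniform in those choices. We write $u\gg v$ if $u\geq cv$ for a fixed $c>0$, and call a set \emph{large} if its size is $\gg n$. We write $A\lesssim B$ if $|A\setminus B|=o(n)$. For $a\in\Z_p$, let $|a|$ be the least absolute value of a representative.

\begin{theorem}[Kneser, see {\cite[Theorem~5.5]{TV}}]
If $A,B$ are finite nonempty subsets of an abelian group and $H$ is the stabilizer of $A+B$, then $|A+B|\geq|A+H|+|B+H|-|H|$.
\end{theorem}

In $\Z_p$ this gives the Cauchy--Davenport inequality $|A+B|\geq\min(p,|A|+|B|-1)$. We quote the next two results as stated in \cite[Section~2]{BLT}.

\begin{theorem}[Almost-all sumsets, Shao \cite{Shao}]\label{thm:shao}
For all $\varepsilon,K>0$ there is $\delta>0$ with the following property. Let $A,B,C$ be finite subsets of an abelian group with $|A|,|B|\geq N$ and $|C|\leq KN$. Suppose that $a+b\in C$ for at least $(1-\delta)|A||B|$ pairs in $A\times B$. Then there are subsets $A_0\subseteq A$ and $B_0\subseteq B$, each of relative size at least $1-\varepsilon$, with $|A_0+B_0|\leq|C|+\varepsilon N$.
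\end{theorem}

\begin{theorem}[Grynkiewicz {\cite[Theorem~21.8]{Gry}}]\label{thm:gry}
There is an absolute $\eta>0$ with the following property. Let $A,B\subseteq\Z_p$ satisfy $|A+B|=|A|+|B|-1+r$, where $0\leq r\leq\eta p-2$, and $|A|,|B|,p-|A+B|\geq r+3$. Then $A$ and $B$ lie in arithmetic progressions with a common difference and with at most $|A|+r$ and $|B|+r$ terms.
\end{theorem}

\begin{lemma}[Robust sumset growth]\label{lem:robust}
Let $A,B\subseteq\Z_p$ be large and let $|C|=O(n)$. Suppose that $a+b\in C$ for all but $o(n^2)$ pairs in $A\times B$. Then
\[
\min(p,|A|+|B|)\leq|C|+o(n).
\]
If also $|C|\leq p/2$ and $|A|+|B|\geq|C|-o(n)$, then $A\approx J$, $B\approx K$ and $C\approx J+K$ for progressions $J,K$ with a common difference. Up to sign, this difference is determined by $C$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:shao} gives $A_0\approx A$ and $B_0\approx B$ with $|A_0+B_0|\leq|C|+o(n)$. Cauchy--Davenport proves the first assertion. For the second, Theorem~\ref{thm:gry} with $r=o(n)$ supplies $J$ and $K$. For fixed $\varepsilon>0$, all but $\varepsilon n$ points of $J+K$ have $\gg n$ representations. Hence $J+K\lesssim C$, and comparing sizes gives $C\approx J+K$.

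Finally, suppose that $C\approx I$ for an interval $I$, and that $I\approx I'$ for a progression $I'$ of difference $d$. Then $|(I+kd)\setminus I|\leq k+o(n)$ for all $k\geq1$. Taking $k=1$ gives $|d|=o(n)$. Taking $k=\lfloor|I|/(2|d|)\rfloor$ then gives $|d|=1$.
\end{proof}

\begin{lemma}[Almost periods]\label{lem:periods}
Let $Y\subseteq\Z_p$ and its complement be large, with $|Y|=O(n)$. Put
\[
D_\eta(Y)=\{d:|(Y+d)\setminus Y|\leq\eta n\}.
\]
There are fixed $c,C>0$ such that $|D_\eta(Y)|\leq C\eta n+1$ for all $0<\eta\leq c$.
\end{lemma}

\begin{proof}
Fix $c$ with $2cn<\min(|Y|,p-|Y|)$. Since $\sum_d|Y\cap(Y+d)|=|Y|^2$, we have $D_c(Y)\neq\Z_p$ and $|D_c(Y)|\leq2|Y|$. For $k=\lfloor c/\eta\rfloor$, the $k$-fold sumset of $D_\eta(Y)$ lies in $D_c(Y)$. Cauchy--Davenport gives $k(|D_\eta(Y)|-1)\leq2|Y|$.
\end{proof}

\section{Typical pools and local constancy of reachability}

Throughout Sections~3, 4 and~6 we assume (P) or (A). Put $X=G\setminus M$. A sequence $(a_1,\ldots,a_r)$ is \emph{safe from $x$} if $x+a_1+\cdots+a_i\in X$ for $1\leq i\leq r$. For $R\subseteq S$, put $\mu_R(Y)=|Y\cap R|/|R|$, and let $\mu=\mu_S$.

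\subsection{Typical pools}

The pool of unused jumps will be too small for a direct application of sumset bounds. We therefore compare it with $S$ on a small family of test sets.

Let $\mathcal B$ consist of the sets $S\cap(M-z_1)\cap\cdots\cap(M-z_k)$ with $0\leq k\leq n^{1/10}$. Let $\mathcal Z$ consist of $M$ and the sets
\[
\{z\in G:|(z+B)\cap M|\geq\ell\},\qquad B\in\mathcal B,\quad 1\leq\ell\leq n.
\]
Let $\mathcal F$ consist of the intersections of a member of $\mathcal B$ with at most four translates of members of $\mathcal Z$. A member of $\mathcal Z$ has at most $n^2$ elements, so at most $n^3$ of its translates meet $S$. Thus $|\mathcal F|\leq\exp(n^{1/5})$ for large $n$.

Call $R\subseteq S$ \emph{typical} if $|R|\geq n/5$ and the following hold.
\begin{itemize}
\item[(T1)] $|\mu_R(F)-\mu(F)|\leq n^{-1/10}$ for every $F\in\mathcal F$.
\item[(T2)] For all $x\in G$ and $b\in S$, the proportions of pairs $(a_1,a_2)$ in $R^2$ and in $S^2$ for which $(a_1,a_2,b)$ is safe from $x$ differ by at most $n^{-1/10}$.
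\end{itemize}
By inclusion--exclusion, (T1) extends with error $o(1)$ to Boolean combinations of the sets being intersected. In particular, $\mu_R(M-z)\leq m/n+o(1)$ for all $z$.

Only polynomially many of the conditions in (T2) are non-trivial. The bounded differences inequality and a union bound now give the following fact.
\begin{itemize}
\item[(T3)] Let $R$ contain each element of $S$ independently with a common probability at least $1/4$. With probability at least $1-e^{-\sqrt n}$, every subset of $S$ differing from $R$ in at most $\sqrt n$ elements is typical.
\end{itemize}
The same holds for a uniform subset of a prescribed size at least $n/4$.

The next proof is a container argument in the style of Kleitman and Winston \cite{KW}.

\begin{lemma}[Closure]\label{lem:closure}
Assume \textup{(P)}. Let $B\subseteq S$ be large, and let $Z\neq\varnothing$ satisfy $\max_{z\in Z}|(z+B)\setminus M|=o(n)$. Then there are $\overline B\in\mathcal B$ and $\overline Z\in\mathcal Z$ such that
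\[
B\lesssim\overline B,\qquad Z\subseteq\overline Z,\qquad
\max_{z\in\overline Z}|(z+\overline B)\setminus M|=o(n),\qquad
|\overline Z|+|\overline B|\leq m+o(n).
\]
\end{lemma}

\begin{proof}
Let $k\to\infty$ sufficiently slowly, and start with $\overline B=S$. While some $z\in Z$ has $|(z+\overline B)\setminus M|>n/k$, replace $\overline B$ by $\overline B\cap(M-z)$. There are at most $k$ steps, and together they remove $o(n)$ elements of $B$. Put $\overline Z=\{z:|(z+\overline B)\setminus M|\leq n/k\}$. If $\overline Z$ is large, the last inequality follows from Lemma~\ref{lem:robust}. If $|\overline Z|=o(n)$, it follows from $\overline Z\neq\varnothing$.
\end{proof}

If $x+a+b\in M$ for all but $o(n^2)$ pairs in $A\times B$, then $Z=x+A$ satisfies the bound required in this lemma after $o(n)$ elements are deleted. We call this deletion \emph{trimming}.

\begin{corollary}[Safe pairs]\label{cor:pairs}
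Let $R$ be typical, let $x\in G$, and let $A,B\subseteq R$ be large. Under \textup{(P)}, assume that $\mu_R(A)+\mu_R(B)-1/2\gg1$. Under \textup{(A)}, assume that $\mu_R(A)+\mu_R(B)\geq2/3-o(1)$. Then $x+a+b\in X$ for $\gg n^2$ pairs in $A\times B$.
\end{corollary}

\begin{proof}
Under (A), one of the two sets has measure at least $1/3-o(1)$, so it has $\gg n$ elements outside every translate of $M$. Under (P), failure would allow us to trim $x+A$ and apply Lemma~\ref{lem:closure}. Then (T1) gives
\[
\mu_R(A)+\mu_R(B)\leq\mu(\overline Z-x)+\mu(\overline B)+o(1)\leq1/2+o(1).\qedhere
\]
\end{proof}

\subsection{Closed sets and connected links}

An \emph{edge} from $Z$ to $Z'$ is a pair $(z,a)\in Z\times S$ with $z+a\in Z'$. Let $e(Z,Z')$ count these edges.

\begin{lemma}[Closed sets]\label{lem:closed}
If $Z\subseteq X$, $|Z|=O(n)$ and $e(Z,X\setminus Z)=o(n^2)$, then $e(X\setminus Z,Z)=o(n^2)$.
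\end{lemma}

\begin{proof}
We may assume that $Z$ is large. Theorem~\ref{thm:shao} gives subsets $Z_0\approx Z$ and $S_0\approx S$ with $|Z_0+S_0|\leq|Z|+m+o(n)$. If $H$ is the stabilizer of this sumset, Kneser's theorem gives
\[
|Z_0+H|+|S_0+H|-|H|\leq|Z|+m+o(n).
\]
If $S_0$ met two $H$-cosets, then $|S_0+H|-|H|$ would be at least $|S_0|/2$ under (A), and equal to $|S_0|-1$ under (P). Both are impossible. Hence $S_0\subseteq g+H$ for some $g$, and $Z^*=Z_0+H$ satisfies $|Z^*\setminus Z|\leq m+o(n)$.

Each coset $C\subseteq Z^*$ contains at least $n-m-o(n)$ points of $Z$. One of these points sends only $o(n)$ edges to $X\setminus Z$. Therefore $C+g$ contains at least $n-m-o(n)$ points of $Z$, and so it meets $Z_0$. It follows that $Z^*+S_0=Z^*-S_0=Z^*$.

Every point of $Z^*$ thus receives at least $n-m-o(n)$ edges from $Z$. Consequently $|Z^*\cap X\setminus Z|=o(n)$. An edge from $X\setminus Z$ to $Z$ starts in this set, or uses a jump outside $S_0$, or ends in $Z\setminus Z_0$. There are $o(n^2)$ such edges.
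\end{proof}

\begin{lemma}[Connected links]\label{lem:links}
Fix $\alpha>0$ and let $\delta=o(1)$. Let $Y$ be the set of $y\in G$ for which there are a typical $R$ and a partition $R\setminus(M-y)=A_0\sqcup A_1$ such that $|A_0|,|A_1|\geq\alpha n$ and at most $\delta n^2$ pairs in $A_0\times A_1$ satisfy $y+a_0+a_1\in X$. Then $|Y|=o(n)$.
\end{lemma}

\begin{proof}
Under (A), Corollary~\ref{cor:pairs} gives $Y=\varnothing$. Assume (P), and suppose that $Y$ is large. For $y\in Y$, trim $y+A_0$ and apply Lemma~\ref{lem:closure} with $B=A_1$. By (T1),
\[
S\lesssim(M-y)\cup(\overline Z-y)\cup\overline B.
\]
The three sizes on the right add up to at most $n+o(n)$, so Lemma~\ref{lem:robust} applies in its equality case. After a dilation independent of $y$, we have $M\approx I$ for an interval $I$. Moreover, up to $o(n)$ elements, $S$ is the disjoint union of $I-y$ and two intervals $I_0,I_1$ with $I_0+I_1\approx I-y$.

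Since $I-y\lesssim S$ for all $y\in Y$, the set $Y$ is covered by $O(1)$ intervals of length $n/10$. One of them contains $\gg n$ points of $Y$. Let $y$ be the median of these points. The two extreme points show that $S$ contains almost all of an interval extending $I-y$ by $\gg n$ at both ends. Since $p\geq(1+\gamma)n$, the same $I_i$ cannot supply both extensions. Thus, up to relabelling and errors $o(n)$,
\[
I_0=[v-\ell,v],\qquad I-y=[v,v+m],\qquad I_1=[v+m,v+2m-\ell].
\]
Comparing left endpoints in $I_0+I_1\approx I-y$ gives $v-\ell\equiv-m+o(n)$. Hence $S\approx[-m,m]$, contrary to (P).
\end{proof}

\subsection{Local constancy}

Let $f$ be the indicator of reachability. In this subsection, $T$ is a uniform subset of $S$ whose size is uniform in $[n/4,3n/4]$, and $a,b$ are distinct uniform elements of $S\setminus T$. Abbreviate $T\cup\{a\}$ to $Ta$. The laws of $(T,a)$ and $(Tb,a)$ are at total variation distance $O(1/n)$. Exposing all but one element of $T$ gives
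\begin{equation}\label{eq:anti}
\Pr[\Sigma T=z]\leq4/n\qquad(z\in G).
\end{equation}

\begin{lemma}[Invariance along good steps]\label{lem:invariance}
With probability $1-o(1)$, if $T$ and $Ta$ are both good, then $f(T)=f(Ta)$.
\end{lemma}

\begin{proof}
If $T$ is reachable and $Ta$ is good, then $Ta$ is reachable. We must therefore bound the probability $q$ that $T$ is good, $f(T)=0$ and $f(Ta)=1$.

Put $\rho(z)=\Pr[\Sigma T=z,\ f(T)=1]$. Let $Z,Z'$ be deterministic sets, at least one of size $O(n)$, and let $\mathcal E$ be the event that $\Sigma T\in Z$ and $\Sigma T+a\in Z'$. Summing over the edges $(z,s)$ from $Z$ to $Z'$, we have
\begin{equation}\label{eq:flux}
\begin{aligned}
\Pr[\mathcal E,\ f(T)=1]&=\frac1n\sum\rho(z)+o(1),\\
\Pr[\mathcal E,\ f(Ta)=1]&=\frac1n\sum\rho(z+s)+o(1).
\end{aligned}
\end{equation}
Indeed, only $O(n^2)$ of the sets $S\cap(Z'-z)$, $z\in Z$, and $S\cap(z'-Z)$, $z'\in Z'$, are nonempty. With probability $1-o(1)$, both $\mu_{S\setminus T}$ and $\mu_{Ta}$ agree with $\mu$ up to $o(1)$ on all of them. Now condition on $T$ for the first formula and on $Ta$ for the second.

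For $\theta>0$ let $Z_\theta=\{z:n\rho(z)>\theta\}\subseteq X$, so that $|Z_\theta|\leq n/\theta$. By Helly's selection theorem we may assume that $|Z_\theta|/n$ converges for every $\theta$. Fix a continuity point $\theta$ of the limit, and take $Z=Z_\theta$ and $Z'=X\setminus Z_\theta$. The first probability in \eqref{eq:flux} is at most the second. Also, $\rho(z)>\rho(z+s)$ on every edge counted. Hence, for each fixed $\eta>0$,
\[
e(Z,Z')\leq n|Z_\theta\setminus Z_{\theta+\eta}|+o(n^2).
\]
Thus $e(Z,Z')=o(n^2)$. Equally many edges enter and leave $Z$, so Lemma~\ref{lem:closed} gives
\[
e(Z_\theta,M)-e(M,Z_\theta)=e(Z',Z)-e(Z,Z')=o(n^2).
\]
Finally, $\E f(T)=\E f(Ta)+o(1)$. Together with \eqref{eq:anti} and \eqref{eq:flux}, this yields
\begin{align*}
q&=\Pr[f(T)=1,\ \Sigma T+a\in M]-\Pr[\Sigma T\in M,\ f(Ta)=1]+o(1)\\
&=\int_0^4\frac{e(Z_\theta,M)-e(M,Z_\theta)}{n^2}\,d\theta+o(1).
\end{align*}
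The integrand has absolute value at most $1$ and tends to zero almost everywhere.
\end{proof}

We extend $f$ across the mines by a majority vote, as in self-correction arguments \cite{BLR}.

\begin{proposition}[Local constancy]\label{prop:constant}
There is a function $g\colon2^S\to\{0,1\}$ that agrees with $f$ on good sets and satisfies $\Pr[g(T)\neq g(Ta)]=o(1)$.
\end{proposition}

\begin{proof}
Let $F(T)$ be a most frequent value of $f$ on the good one-element extensions of $T$. By Lemma~\ref{lem:invariance}, the probability that $Ta,Tb,Tab$ are good and $f(Ta)\neq f(Tb)$ is $o(1)$. Apply Markov's inequality, (T3), \eqref{eq:anti} and Lemma~\ref{lem:links}, with $R=S\setminus T$ and $y=\Sigma T$. For every fixed $\alpha>0$, with probability $1-o(1)$ the minority value occurs fewer than $\alpha n$ times. Hence
\begin{equation}\label{eq:majority}
\Pr[Ta\text{ is good},\ f(Ta)\neq F(T)]=o(1).
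\end{equation}
Using this for $T$ and for $Tb$, and Lemma~\ref{lem:invariance} once more, we obtain
\begin{equation}\label{eq:push}
\Pr[Ta\text{ and }Tab\text{ are good},\ F(T)\neq F(Tb)]=o(1).
\end{equation}

Fix a small $\alpha>0$ and a set $T$ with typical complement, and put $y=\Sigma T$. Consider those $b$ for which $Ta$ and $Tab$ are both good with conditional probability less than $\alpha$. Under (A) there are none. Under (P), the set $M-y-b$ contains all but $\alpha n+o(n)$ points of $S\setminus(M-y)$, which has at least $m-1$ elements. Any two such $b$ therefore differ by an element of $D_{3\alpha}(M)$. By Lemma~\ref{lem:periods} there are $O(\alpha n)$ of them.

Now \eqref{eq:push} gives $\Pr[F(T)\neq F(Tb)]=O(\alpha)+o(1)$, so this probability is $o(1)$. By \eqref{eq:majority}, the probability that $T$ is good and $F(T)\neq f(T)$ is also $o(1)$. Take $g=f$ on good sets and $g=F$ elsewhere.
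\end{proof}

\section{Tracking a random ordering}

Let $R\subseteq S$ and $x\in G$. A \emph{$c$-plan} of depth $r\leq4$ is a rule for choosing distinct elements $a_1,\ldots,a_r\in R$. Each $a_i$ is uniform in a set of at least $cn$ elements determined by $a_1,\ldots,a_{i-1}$, and every outcome must be safe from $x$. For $\phi\colon R\to\mathbb R$, the \emph{gain} of a sequence is $\sum_i\phi(a_i)$. Write $\E_R$ for the average over $R$. The following lemma is proved in Section~6.

\begin{lemma}[Drift]\label{lem:drift}
There is a fixed $c\in(0,1)$ such that the following holds for large $n$. If $R$ is typical, $x\in G$, and $\phi\neq0$ satisfies $\E_R\phi\geq-c\,\E_R|\phi|$, then some $c$-plan has expected gain at least $c\,\E_R|\phi|$.
\end{lemma}

\subsection{The coupling}

We use the soft local time coupling of Popov and Teixeira \cite{PT}. It is steered as in Blackwell's approachability argument \cite{Bla}, with a hyperbolic cosine potential of the kind used in \cite{PTW}.

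Give the elements $a\in S$ independent exponential clocks $\tau_a$ of mean $n$, and put $T_u=\{a:\tau_a\leq u\}$. We maintain a set $W$ of used jumps and levels $\Lambda(a)$, starting from $W=\varnothing$ and $\Lambda=0$. The history reveals that $\tau_a=\Lambda(a)$ for $a\in W$, and that $\tau_a>\Lambda(a)$ otherwise. Given the history, the differences $\tau_a-\Lambda(a)$ for $a\notin W$ are independent exponentials of mean $n$.

To \emph{draw} from $A\subseteq S\setminus W$, raise the levels on $A$ at equal speed until one reaches its clock, and add that element to $W$. The element is uniform in $A$. Independently, the rise is exponential with mean $n/|A|$. A $c$-plan can thus be executed by successive draws. In doing so, every level rises by at most a random amount $D$, where $cD$ is a sum of four independent standard exponentials and is independent of the elements drawn.

Put $\sigma=c/2$ and $u_k=\sigma k$, and fix a sufficiently small $\theta>0$. At the start of round $k\geq0$, write $W_k=W$ and set
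\[
R_k=S\setminus W_k,\qquad d(a)=u_k-\Lambda(a),\qquad \phi(a)=\sinh(\theta d(a)).
\]
If Lemma~\ref{lem:drift} applies to $R_k$ and $\phi$, execute its plan from $x=\Sigma W_k$. Otherwise do nothing. Every nonempty $W_k$ is reachable. The potential at the start of the round is
\[
V_k=\frac1n\sum_{a\in R_k}\cosh(\theta d(a))+\frac1{2n}\sum_{a\in W_k}e^{-\theta d(a)}.
\]

\begin{proposition}[Tracking]\label{prop:track}
For every $\eta>0$ there are fixed $K,L$ such that, for each $k\leq n/\sigma$, with probability at least $1-\eta-o(1)$,
\[
V_k\leq K\qquad\text{and}\qquad T_{u_k-L}\subseteq W_k\subseteq T_{u_k+L}.
\]
\end{proposition}

\begin{proof}
Condition on a history for which $R_k$ is typical. Let $\Delta(a)$ be the rise of $\Lambda(a)$ in round $k$, and put $\Phi=n^{-1}\sum_{R_k}|\phi|$. If a plan is executed, then $n^{-1}\E\sum_{R_k}\phi\Delta$ equals its expected gain, and so is at least $c\Phi$. Otherwise $n^{-1}\sum_{R_k}\phi\leq-c\Phi$. In both cases,
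\[
\frac1n\,\E\sum_{a\in R_k}\phi(a)\bigl(\sigma-\Delta(a)\bigr)\leq-c\sigma\Phi.
\]
We use the inequalities
\[
\cosh(s+t)\leq\cosh s+t\sinh s+t^2e^{|t|}\cosh s,\qquad |\sinh s|\geq\cosh s-1,
\]
with $t=\theta(\sigma-\Delta(a))$, so that $|t|\leq\theta(1+D)$. Moving an element into $W$ only decreases its term in the potential. The terms indexed by $W_k$ are multiplied by $e^{-\theta\sigma}$. For small $\theta$ we obtain
\[
\E[V_{k+1}\mid\text{history}]\leq(1-c\sigma\theta/2)V_k+1.
\]
Let $k^*$ be the first index for which $R_{k^*}$ is not typical. Nothing is drawn from that round onwards. Since $V_0=1$,
\begin{equation}\label{eq:V}
\E[V_k\mathbf 1_{k\leq k^*}]=O(1).
\end{equation}

With probability $1-O(1/n)$ we therefore have $V_k\leq n^2$ for all $k\leq\min(k^*,n/\sigma)$. This bound implies $T_{u_k-\log^2n}\subseteq W_k\subseteq T_{u_k+\log^2n}$. With probability $1-o(1)$, the two outer sets differ by at most $\sqrt n$ elements for all $k\leq n/\sigma$. By (T3), every set between them then has a typical complement. Hence $k^*>n/\sigma$ with probability $1-o(1)$.

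Markov's inequality and \eqref{eq:V} supply $K$. Given the history, the probability that $T_{u_k-L}\not\subseteq W_k$ is at most
\[
\frac1n\sum_{a\in R_k}(d(a)-L)_+=O(e^{-\theta L}V_k).
\]
For the other inclusion, each draw selects a given element with probability at most $1/(cn)$. Its clock exceeds its level at the start of the round by at most $D$. Thus the sum of $e^{\theta(\tau_a-u_i)}$ over the elements drawn in round $i$ has conditional expectation $O(V_i\mathbf 1_{i<k^*})$. Summing a geometric series gives $\E\sum_{a\in W_k}e^{\theta(\tau_a-u_k)}=O(1)$. Hence $\Pr[W_k\not\subseteq T_{u_k+L}]=O(e^{-\theta L})$, and it suffices to take $L$ large.
\end{proof}

\subsection{Meeting in the middle}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Fix $\eta>0$ and take $K,L$ from Proposition~\ref{prop:track}. Independently of the clocks, choose $k$ uniformly subject to $u=u_k\in[n/2,n]$.

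The clocks order $S$ uniformly. By Proposition~\ref{prop:constant}, the function $t\mapsto g(T_t)$ changes value $o(n)$ times in expectation while $n/4\leq|T_t|\leq3n/4$. With probability $1-o(1)$, this range of times contains $[n/2-L,n+L]$. Therefore
\begin{equation}\label{eq:window}
\Pr\bigl[g(T_t)\text{ is not constant on }[u-L,u+L]\bigr]=o(1).
\end{equation}

Let $W^-=\{a\in W_k:\tau_a\leq u-L\}$. Let $\mathcal H$ be the event that
\[
V_k\leq K,\qquad \varnothing\neq W_k\subseteq T_{u+L},\qquad g(W^-)=0.
\]
This event is determined by the history. Given a history in $\mathcal H$, the probability that all unused clocks exceed $u+L$ is
\[
\exp\Bigl(-\frac1n\sum_{a\in R_k}(d(a)+L)_+\Bigr)\geq e^{-L-K/\theta}.
\]
When this happens, $T_{u-L}=W^-$ and $T_{u+L}=W_k$, so $g$ changes from $0$ to $1$ in the window. By \eqref{eq:window}, $\Pr[\mathcal H]=o(1)$. Proposition~\ref{prop:track} now gives $\Pr[g(T_{u-L})=0]\leq\eta+o(1)$. Using \eqref{eq:window} again, and letting $\eta\to0$, we get $\Pr[g(T_u)=0]=o(1)$.

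Given its size, $T_u$ is uniform. For $2n/5\leq j\leq3n/5$, the process $|T_t|$ stays at $j$ for an exponential time of mean at least $1$. With probability $1-o(1)$ this stay lies within $[n/2,n]$. Hence $\Pr[|T_u|=j]\gg1/n$. The theorem follows because $g=f$ on good sets.
\end{proof}

\begin{corollary}\label{cor:order}
Under \textup{(P)} or \textup{(A)}, for large $n$ some ordering of $S$ avoids $M$.
\end{corollary}

\begin{proof}
The mine set $M'=\Sigma S-M$ satisfies the same hypothesis. Let $T$ be as in Theorem~\ref{thm:reach}. Then $S\setminus T$ has the same law, and it is good for $M'$ exactly when $T$ is good for $M$. Exposing all but one element of $T$ and using (T3) shows that $T$ is good with probability at least $1/2-o(1)$. Hence some $T$ is reachable for $M$ while $S\setminus T$ is reachable for $M'$. Follow the ordering of $T$ by the reverse of the ordering of $S\setminus T$.
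\end{proof}

A sequence of counterexamples to Theorem~\ref{thm:abelian} would satisfy (A), so that theorem follows.

\section{Nearly symmetric sets via reverse absorption}

In this section the sequence is prime, $X=\Z_p\setminus M$, and all but $o(n)$ elements of $S$ occur in pairs $\pm a$. Such a pair can be inserted as a \emph{loop} at any visited point $z$ with $z,z+a\in X$. We first use a small exceptional set $E$, assisted by a few regular jumps, and keep the other pairs for loops. This order of operations is the reverse absorption of Costa, Della Fiore, Feng and Liu \cite{CDFL}.

The set $S\setminus E$ will always be symmetric. A \emph{helper} is an element of $S\setminus E$ such that neither it nor its negative has yet been chosen. Only $o(n)$ helpers will be chosen.

\subsection{Full sequences}

\begin{proposition}\label{prop:full}
If a prime sequence is full and has no interval-like subsequence, then, for large $n$, some ordering of $S$ avoids $M$.
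\end{proposition}

\begin{proof}
Put $N(a)=|X\cap(X-a)|=N(-a)$. Since $|X|>p/2$, we have $N(a)\geq1$. If $N(a),N(a')\leq\eta n$, then $|(X-a)\cup(X-a')|\leq m+2\eta n$, so $a-a'\in D_{2\eta}(X)$. By Lemma~\ref{lem:periods} we can fix $0<\eta_1<\eta_0$ such that $N(a)<\eta_0p$ for at most $p/100$ residues, and $N(a)<\eta_1p$ for at most $\eta_0p/2$ residues. The same lemma shows that
\[
E=\{a\in S:-a\notin S\text{ or }N(a)<\sqrt p\}
\]
has size $o(n)$. Thus, at every stage, all but $o(n)$ residues are helpers. Sampling $X$ with density $p^{-1/4}$ gives a set $Z$ of size $o(n)$ that meets $X\cap(X-a)$ for every $a\in S\setminus E$.

\emph{The exceptional jumps.} From any position we can reach any other point of $X$ by two helpers $a$ with $N(a)\geq\eta_0p$. Indeed, at most $p/50+o(p)$ intermediate points of $X$ are excluded. Starting from $0$, visit every point of $Z$ in this way. Then, for each $e\in E$, go to a point of $X\cap(X-e)$ and jump by $e$. Let $E'$ be the set of negatives of the helpers used so far. We must use $E'$ without creating further unmatched jumps.

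\emph{Moving with one pending jump.} For $y\in\Z_p$, define a graph $\Gamma_y$ on $X$ by joining $x$ and $x'$ when $x+x'-y\in X$. The degree of $x$ is $N(y-x)$. Suppose that we stand at $x$, and that the negative $d=y-x$ of an earlier helper is pending. Let $x'$ be a neighbour of $x$ for which $x'-y$ is a helper. The jumps $x'-y$ and $d$ lead safely to $x'$, and the pending jump becomes $y-x'$.

There is a fixed $\delta>0$ such that every partition of $X$ into two parts of size at least $\eta_1p/2$ is crossed by at least $2\delta p^2$ edges of $\Gamma_y$. Otherwise Lemma~\ref{lem:robust} would make $M$ close to a progression along a subsequence. As $S\approx\Z_p$, that subsequence would be interval-like.

Suppose that $x$ and $x^*$ have degree at least $\eta_1p$, and that $x^*-y$ is a helper, which we reserve. Let $L_0$ be the neighbourhood of $x^*$. Obtain $L_{i+1}$ from $L_i$ by adding all vertices with at least $\delta p$ neighbours in $L_i$. While $|X\setminus L_i|\geq\eta_1p/2$, each step adds at least $\delta p$ vertices. Hence $x$ has $\gg p$ neighbours in some $L_i$ with $i=O(1)$. Descending through these sets, and avoiding $o(n)$ vertices at each step, we reach $x^*$ using $O(1)$ helpers.

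\emph{Completion.} Jump into $X$ by a helper $a$ with $N(a)\geq\eta_1p$, leaving $-a$ pending. For each $e\in E'$ in turn, let $y$ be the current position plus the pending jump. Since $N(e)\geq\eta_0p$, there is $x^*\in X\cap(X-e)$ such that $x^*-y$ is a helper with $N(x^*-y)\geq\eta_1p$. Move to $x^*$ and jump by $e$. The pending jump $d$ again has $N(d)\geq\eta_1p$, so the procedure continues. When $E'$ is exhausted, make the pending jump the last one. Insert all remaining pairs as loops at points of $Z$.
\end{proof}

\subsection{Interval-like sequences}

After a dilation, and a translation of both the mines and the starting point, we may assume that
\[
S\approx[-m,m],\qquad M\approx[-m/2,m/2].
\]
We now regard $X$ as a set of integers in $[0,p)$ and compute $X-X$ in $\Z$. The set $X$ contains all but $o(n)$ integers of $C=[m/2,p-m/2]$.

An \emph{itinerary} for a set $E\subseteq S$ is a sequence of integers $z_0,\ldots,z_k\in[-3m,p+3m]$ with $z_0,z_k\in[0,p)$ such that the differences $z_i-z_{i-1}$ lie in $X-X$ and represent each element of $E$ exactly once. An itinerary may contain mines.

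\begin{lemma}[Realizing an itinerary]\label{lem:realize}
Let $S\subseteq\Z_p\setminus\{0\}$ be any set with $S\approx[-m,m]$. Suppose that $|E|=o(n)$, that $S\setminus E$ is symmetric, and that $E$ has an itinerary starting at $z_0$. Then, for large $n$, some ordering of $S$ avoids $M-z_0$.
\end{lemma}

\begin{proof}
Let $\omega\to0$ sufficiently slowly. Add to $E$ every pair $\pm a$ in $S\setminus E$ with $|a|>(1-\omega)m$. The itinerary extends to these $o(n)$ pairs. Indeed, more than $2m$ points of $[0,p)$ lie within $3m$ of $z_0$. Some such point $x\in X$ has $x+\ell\in X$ for an integer $\ell\equiv a$, and we prepend the steps $\ell,-\ell$.

Choose an interval $Z$ of $\lfloor\omega m\rfloor$ integers, within $O(m)$ of $z_0$, such that $Z+[0,(1-\omega)m]\subseteq C$. Since $|C\setminus X|=o(\omega m)$, each pair in $S\setminus E$ forms a loop at some point of $Z\cap X$.

For each step $\ell=z_i-z_{i-1}$ there is $x_i=z_{i-1}+O(m)$ with $x_i,x_i+\ell\in X$. To see this, note that the integers $x$ with $x,x+\ell\in[0,p)$ form an interval within $O(m)$ of $z_{i-1}$. If it has at most $3m$ points, use $\ell\in X-X$. Otherwise, mines exclude at most $2m$ of its nearest $3m$ points.

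\emph{Blocks.} Put $C^\circ=[0.6m,p-0.6m]$, an interval of length at least $0.8m$. Every point of $[0,p)$ can be joined to $X\cap C^\circ$, in either direction, by a helper of absolute value at most $0.7m$. Choose such helpers as follows: one leaving $z_0$; one entering $z_k$; one entering and one leaving each point of $Z\cap X$; and one before and one after each step $x_i\to x_i+\ell$.

The last two constructions give safe paths of two or three jumps with both ends in $X\cap C^\circ$. Call them \emph{blocks}. List first the blocks through $Z\cap X$, and then the others in the order of the itinerary. After each block, list the negatives of its two helpers as blocks of one jump. Begin the list with the negative of the initial helper, and end it with the negative of the final helper.

Concatenating the initial helper, the jumps of all blocks, and the final helper would lead from $z_0$ to $z_k$. This assigns a nominal starting point to each block. Each block of one jump can be placed in $X\cap C^\circ$ within $O(m)$ of its nominal position, since there are $0.1m-o(n)$ choices. Thus the $i$th block actually starts at an offset $o_i=O(m)$ from its nominal position. The initial and final helpers have offset zero.

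\emph{Connections.} Write each $o_i$ as a sum of $O(1)$ new helpers of absolute value at most $m/100$. For this, split it into non-zero integers of absolute value at most $m/200$, and write each of them as a sum of two helpers.

Between blocks $i$ and $i+1$, use the negatives of the summands of $o_i$ and the summands of $o_{i+1}$. These jumps have the required total. Always taking a jump towards the destination, or any jump when standing on it, keeps the walk within $m/100$ of $C^\circ$. Put a new helper $h$ with $|h|\leq m/100$ before these jumps, and put $-h$ after them. The $O(1)$ intermediate positions are translated by $h$ and remain in $C$. All but $o(n)$ choices of $h$ place them in $X$. Connect the initial and final helpers to the list in the same way.

The resulting walk uses $E$ and a symmetric set of helpers, and it visits every point of $Z\cap X$. Insert the unused pairs as loops.
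\end{proof}

\begin{proposition}\label{prop:interval}
If a prime sequence is interval-like, then, for large $n$, some ordering of $S$ avoids $M$.
\end{proposition}

\begin{proof}
Normalize as above, and let $z_0\in[0,p)$ be the starting point. A residue $a\in[1,p-1]$ has two lifts $a$ and $a-p$. At least one lies in $X-X$, since $|X|>p/2$. Call $a$ \emph{flexible} if both do, and \emph{rigid} otherwise. We identify a rigid residue with its lift $r\in X-X$. Since $X-X$ contains all integers of absolute value at most $p-m-o(n)$, we have $|r|\leq m+o(n)$.

Each of the following sets has an itinerary from every point of $[0,p)$.
\begin{itemize}
\item[(i)] A single flexible element.
\item[(ii)] A rigid $r$ and a flexible $a\in[1,p-1]$ with $0\leq a+r\leq p$. Use $r$, and then the lift of $a$ that lands in $[0,p)$.
\item[(iii)] A rigid $r$ and a flexible pair $\pm a$. Use $r$ first. If this leaves $[0,p)$, return by lifts of $\pm a$ with the same sign, whose sum is $p$ or $-p$. Otherwise use (i) twice.
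\end{itemize}
Let $U=\{a\in S:-a\notin S\}$, so that $|U|=o(n)$. Suppose that every rigid element of $U$ can be given its own partners in $S$ as in (ii) or (iii). Let $E$ consist of $U$, the partners, and those negatives of partners that lie in $S$. The other elements of $E$ are covered by (i), and Lemma~\ref{lem:realize} applies. In particular, we may assume that $S$ contains only $o(n)$ flexible pairs.

\emph{Counting partners.} We claim that $[1,p-m-1]\subseteq X-X$. Suppose that $d$ is a missing value, so that $d\geq p-m-o(n)$. As $|X|>d$, two elements of $X$ are congruent modulo $d$, and they differ by at least $2d$. Hence $p=2m+o(n)$ and $\min X=o(n)$. Then $C\lesssim X-\min X$, so almost all of $C$ is flexible. Since $S\approx\Z_p$, there are $\gg n$ flexible pairs in $S$, a contradiction.

Thus every rigid lift has $|r|\leq m$. Call $a$ \emph{long} if $m<a<p-m$. A long element is flexible and can partner any rigid element in (ii). If $S$ has $\ell$ long elements, then
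\[
\bigl|([-m,m]\setminus\{0\})\setminus S\bigr|=2m-n+\ell\leq\ell+1.
\]
The negative of every rigid element of $U$ is counted here. We are therefore done unless $n=2m-1$ and $U$ has exactly $\ell+1$ rigid elements. In that case every residue counted is rigid. A flexible $a\in[1,m]$ would then give a pair $\pm a$ in $S$, which partners the last rigid element by (iii).

We may thus assume that $1,\ldots,m$ are all rigid. Then $X-X$ contains no integer greater than $p-m-1$. Hence $X$ is exactly an interval, and so is $M$.

\emph{An exact interval of mines.} Let $r_0,\ldots,r_\ell$ be the rigid elements of $U$, let $a_1,\ldots,a_\ell$ be the long elements of $S$, and let $E$ consist of all of these. By reflection assume that $r_0>0$. Starting from $z_0$, run (ii) for $(r_i,a_i)$, $1\leq i\leq\ell$, reaching $z\in[0,p)$. Then step to $z'=z+r_0$. If $z'<p$, we have an itinerary. Assume that $z'\geq p$, so that $z\geq p-m$.

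Suppose that some $a_i$ received its positive lift, and change the last such lift to $a_i-p$. All later pairs have negative totals, so every later position was at least $p-2m$ before the change. We again obtain an itinerary.

Otherwise every long element has its negative lift, and $0<z'-z_0\leq m$. Lift the other elements of $S$ to $[-m,m]$. This writes $z'-z_0$ as a sum of $2m-1$ distinct non-zero integers, each at most $m$. If $m$ were not among them, the sum would be negative. Hence $m\in S$.

The mines lift to $m$ consecutive integers centred at $p+o(n)$. Since $z_0<p\leq z'\leq z_0+m$, one of $z_0,z'$ is among them. If $z_0$ is, make $m$ the first jump; it lands at $z_0+m-p\in X$. If $z'$ is, make $m$ the last jump; it starts at $z'-m\in X$. In either case, delete the step $m$ from our sequence if $-m\notin S$, and insert a step $-m$ otherwise. The resulting steps form an itinerary from $z_0+m-p$ to $z'-p$ in the first case, and from $z_0$ to $z'-m$ in the second. Apply Lemma~\ref{lem:realize} to $S\setminus\{m\}$.
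\end{proof}

Propositions~\ref{prop:full} and~\ref{prop:interval}, applied along subsequences, prove Theorem~\ref{thm:structured}.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Suppose that there are counterexamples with $p\to\infty$. By \eqref{eq:kos}, each value of $n$ occurs for only finitely many primes, so $n\to\infty$. We may delete $0$ from $S$, because it can be reinserted after the first jump. Adding mines, we may assume that $m=\lfloor(n+1)/2\rfloor$. Some subsequence is full, is interval-like, or satisfies (P). This contradicts Theorem~\ref{thm:structured} or Corollary~\ref{cor:order}.
\end{proof}

\section{Proof of the drift lemma}

We first exclude very large values of $\phi$. Safe pairs then show that the negative tail of $\phi$ dominates its positive tail. Under (A) the domination is strict. Under (P), equality forces the sequence to be interval-like.

Suppose that Lemma~\ref{lem:drift} fails. Along a subsequence there are typical sets $R$, points $x$ and functions $\phi$ with
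\[
\E_R|\phi|=1,\qquad\E_R\phi\geq-o(1),
\]
for which no fixed $c>0$ admits a $c$-plan of expected gain at least $c$.

Any family of $\delta n^r$ safe sequences of $r$ distinct elements contains all outcomes of some $(\delta/r)$-plan. To see this, repeatedly delete the sequences extending a prefix with fewer than $\delta n/r$ possible next entries. Fewer than $\delta n^r$ sequences are deleted. Consequently, for fixed $\varepsilon>0$ and $r\leq4$,
\begin{equation}\label{eq:nogain}
\text{only $o(n^r)$ sequences in $R^r$ are safe from $x$ and have gain at least $\varepsilon$.}
\end{equation}

\subsection{Large values}

There is a fixed $\kappa\in(0,1/5]$ such that, for every $b\in R$, at least $\kappa|R|^2$ pairs in $R^2$ make $(a_1,a_2,b)$ safe from $x$. By (T2) it suffices to check this in $S$. Under (A), there are at least $2n/3$ choices for $a_1$ and then at least $n/3$ for $a_2$. Under (P), apply Lemma~\ref{lem:robust} to the summands $(x+S)\setminus M$ and $S$, with $C=M\cup(M-b)$. Here $|C|\leq n+1$ and $p\geq(1+\gamma)n$.

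Put $t_0=4/\kappa$, $N=\{\phi<-t_0\}$ and $P=\{\phi>3t_0\}$. Then $\mu_R(N)\leq\kappa/4$. We claim that
\begin{equation}\label{eq:tail}
\E_R[\phi\mathbf 1_P]=o(1).
\end{equation}
Suppose that $\sum_P\phi\gg n$. For each $b\in P$, at least $\kappa|R|^2/3$ of the pairs above avoid $N$ and have $a_1,a_2,b$ distinct. Average over $b$ with weight $\phi(b)$. We find $\gg n^2$ safe pairs outside $N$ for which the set $B$ of safe continuations in $P\setminus\{a_1,a_2\}$ satisfies $\sum_B\phi\gg n$.

Extract a plan of depth two from these pairs, and fix a small $c>0$. For the third step, choose from $B$ if $|B|\geq cn$. Otherwise enlarge $B$ to size $\lceil cn\rceil$ by safe continuations outside $N$. For small $c$, the third jump has expected gain at least $3t_0$ in both cases. The whole plan has expected gain at least $t_0$, a contradiction. This proves \eqref{eq:tail}.

\subsection{Comparison of the tails}

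Pass to a subsequence on which the law of $\phi$ under $\mu_R$ converges weakly to that of a random variable $\xi$. By \eqref{eq:tail}, $\xi\leq3t_0$ and $\E\xi_+\geq1/2$. Fatou's lemma gives $\E\xi_-\leq1/2$. Let $h>0$ be the essential supremum of $\xi$, and put $\pi(t)=\Pr[\xi>t]$ and $\nu(t)=\Pr[\xi<-t]$. Then
\begin{equation}\label{eq:mean}
\int_0^h\pi(t)\,dt\geq\int_0^\infty\nu(t)\,dt.
\end{equation}
Call $t\in(0,h)$ \emph{regular} if neither $t$ nor $-t$ is an atom of $\xi$. For regular $t$, define
\[
P_t=\{\phi>t\},\qquad Y_t=\{\phi\geq-t\},\qquad A_t=Y_t\setminus(M-x).
\]
By \eqref{eq:nogain}, $P_t\lesssim M-x$. Also, only $o(n^2)$ pairs in $A_t\times P_t$ are safe from $x$. Indeed, such a pair has gain at least $\varepsilon$ unless $t<\phi(b)<t+\varepsilon$, and $t$ is not an atom.

Suppose that $\nu(t)\leq\pi(t)$ under (A), or that $\nu(t)<\pi(t)$ under (P). We have $\pi(t)+\nu(t)\leq1$ and $\mu_R(A_t)\geq1-\nu(t)-m/n-o(1)$. Thus Corollary~\ref{cor:pairs} applies to $A_t$ and $P_t$, a contradiction.

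Under (A) we conclude that $\nu(t)>\pi(t)$ for all regular $t$, contrary to \eqref{eq:mean}. This proves the lemma in that case. Under (P) we have $\nu(t)\geq\pi(t)$ for all regular $t$. By \eqref{eq:mean}, the law of $\xi$ is then symmetric.

\subsection{The equality case}

Assume (P), and let $t$ be regular. If $\pi(t)=1/2$, then $|A_t|=o(n)$ by Corollary~\ref{cor:pairs}, and we put $\overline Z_t=\varnothing$. Otherwise $A_t$ is large. Trim $x+A_t$ and apply Lemma~\ref{lem:closure} with $B=P_t$, obtaining $\overline Z_t$ and $\overline B_t$. In both cases set $\overline Y_t=(M\cup\overline Z_t)-x$. By (T1),
\[
1-\pi(t)-o(1)\leq\mu(\overline Y_t)\leq\frac{m+|\overline Z_t|}n\leq1-\pi(t)+o(1).
\]
All these inequalities are therefore asymptotic equalities. In particular,
\begin{equation}\label{eq:tight}
\overline Y_t\lesssim S,\qquad \overline Y_t\cap R\approx Y_t,\qquad |M\cap\overline Z_t|=o(n).
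\end{equation}
When $\pi(t)<1/2$, we also have $\overline B_t\cap R\approx P_t$ and $|\overline Z_t|+|\overline B_t|=m+o(n)$.

\begin{lemma}[Pairs of nearly zero gain]\label{lem:return}
For every regular $s$ and every $\eta>0$ there is $\varepsilon>0$ such that $a+b\in D_\eta(\overline Y_s)$ for all but $o(n^2)$ pairs $(a,b)\in R^2$ that are safe from $x$ and have gain at least $-\varepsilon$.
\end{lemma}

\begin{proof}
Choose a regular $s'>s$ with $\pi(s)-\pi(s')<\eta$, and put $\varepsilon=(s'-s)/2$. Suppose that $\gg n^2$ pairs violate the conclusion. By \eqref{eq:nogain} with $r=4$, one of them has only $o(n^2)$ safe two-step continuations of gain at least $2\varepsilon$. Put $x'=x+a+b$ for this pair.

Only $o(n^2)$ pairs in $Y_s\times P_{s'}$ are safe from $x$ or from $x'$. Trim $((x+Y_s)\cup(x'+Y_s))\setminus M$ and apply Lemma~\ref{lem:closure} with $B=P_{s'}$. If the trimmed set is empty, take $\overline Z=\varnothing$. The set $Q=M\cup\overline Z$ has size at most $(1-\pi(s'))n+o(n)$ and almost contains both $x+Y_s$ and $x'+Y_s$. By \eqref{eq:tight} and (T1), it almost contains $x+\overline Y_s$ and $x'+\overline Y_s$. Hence
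\[
|(\overline Y_s+a+b)\setminus\overline Y_s|\leq(\pi(s)-\pi(s'))n+o(n),
\]
a contradiction.
\end{proof}

We deduce that $\xi$ has no atoms. Suppose that $v\geq0$ is an atom. For a sufficiently slowly vanishing $\delta>0$, put
\[
A=\{\phi\geq-v-\delta\}\setminus(M-x),\qquad B=\{\phi\geq v-\delta\}.
\]
By symmetry, $\mu_R(A)\geq1/2-\Pr[\xi>v]-o(1)$, while $\mu_R(B)\geq\Pr[\xi\geq v]-o(1)$. Both sets are large, and Corollary~\ref{cor:pairs} gives $\gg n^2$ safe pairs of gain at least $-2\delta$. Lemmas~\ref{lem:return} and~\ref{lem:periods} bound their number by $O(\eta n^2)+o(n^2)$ for every small $\eta>0$. This is impossible.

Thus every $t\in(0,h)$ is regular, and $\pi$ decreases continuously from $1/2$ to $0$. Apply Lemma~\ref{lem:robust}. After one dilation, there are intervals $I,J_t,K_t$ such that, whenever $0<\pi(t)<1/2$,
\[
M\approx I\approx J_t+K_t,\qquad\overline Z_t\approx J_t,\qquad\overline B_t\approx K_t.
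\]
Since $P_t\lesssim M-x$, (T1) gives $K_t\lesssim I-x\approx(J_t-x)+K_t$. It follows that $J_t-x$ lies within distance $o(n)$ of $0$.

We show that $I-x$ also lies within distance $o(n)$ of $0$. Choose $s$ with $\pi(s)=1/4$. Up to $o(n)$ elements, $\overline Y_s$ is a disjoint union of intervals of lengths $n/2$ and $n/4$. Along a subsequence, they either merge into one interval or are separated on both sides by $\gg n$. A translation changing this set by $o(n)$ elements must nearly preserve its longest component, so it has size $o(n)$. Hence, for each small fixed $\zeta>0$, there is $\eta>0$ with $D_\eta(\overline Y_s)\subseteq[-\zeta n,\zeta n]$ for large $n$.

Take the corresponding $\varepsilon$ from Lemma~\ref{lem:return}. Choose $t<t'<t+\varepsilon$ with
\[
1/2>\pi(t)>\pi(t')>1/2-\zeta.
\]
Corollary~\ref{cor:pairs} gives $\gg n^2$ safe pairs in $A_{t'}\times P_t$, all of gain at least $-\varepsilon$. One of them has $a\in J_{t'}-x$, $b\in I-x$ and $|a+b|\leq\zeta n$. Since $|J_{t'}|\leq\zeta n+o(n)$, we obtain $|b|\leq2\zeta n+o(n)$. As $\zeta$ is arbitrary, the assertion about $I-x$ follows.

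By \eqref{eq:tight}, the intervals $I-x$ and $J_t-x$ are almost disjoint and almost contained in $S$. Both come within $o(n)$ of $0$, so they extend from $0$ in opposite directions. Their lengths are $n/2+o(n)$ and $(1/2-\pi(t))n+o(n)$. Letting $t\to h$ gives $S\approx[-m,m]$. This contradicts (P) and proves Lemma~\ref{lem:drift}.\qed

\section{Concluding remarks}

The proof gives no explicit value of $p_0$, and the finitely many remaining prime fields are still open. We expect Theorem~\ref{thm:prime} to hold for every prime.

For general abelian groups, Theorem~\ref{thm:abelian} determines only the leading term of the threshold. In view of Example~\ref{ex:sharp}, it is natural to ask whether $3|M|\leq|S|+1$ always suffices. In this range, equality in the analogue of Corollary~\ref{cor:pairs} comes from cosets of a finite subgroup, so a coset version of Section~5 would be needed.

\end{document}
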